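# Joint nonlocal, inviscid and many-particle limits for the degenerate Keller–Segel system, with algebraic rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Gvozdik and Li derive the degenerate Keller–Segel system by an iterated limit: first the interaction radius $\varepsilon\to0$ at fixed viscosity $\sigma$, then $\sigma\to0$ by compactness, for $m=2$ or $m\ge3$. We prove a joint limit with an algebraic rate, for every subcritical exponent and all bounded integrable data. For their pressure cut-off, the small parameter is $\varepsilon/\sigma$. If the pressure is instead continued affinely, $\sigma$ may be as small as $\exp(-\varepsilon^{-\vartheta})$, for any $\vartheta<1$. We also obtain algebraic rates for the particle system with $\varepsilon=N^{-\beta}$, for all $\beta<1/(d+1)$ in the first case and all $\beta<1/d$ in the second. Finally, we determine the sharp $\dot H^{-1}$ rate of the vanishing viscosity limit.

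## 1. Introduction

### 1.1 The models

Let $d\ge2$, $\chi\in[0,1]$ and $m>2-2/d$. If $\chi=0$, any $m>1$ is allowed. Let $\Phi$ be the fundamental solution of $-\Delta$ on $\mathbb R^d$, and let $p(s)=\frac m{m-1}s^{m-1}$.

Fix a smooth even probability density $W$ supported in the unit ball. Put $V=W*W$, $W_\rho=\rho^{-d}W(\cdot/\rho)$ and $V_\rho=W_\rho*W_\rho$. Such a factorisation of $V$ is also used in the proof of [1, Theorem 2]. Write
$$b_\kappa[f]=\chi\nabla\Phi*V_\kappa*f,\qquad b_0[f]=\chi\nabla\Phi*f .$$
The degenerate Keller–Segel system is
$$\partial_tu=\Delta u^m-\operatorname{div}(u\,b_0[u]),\qquad u(0)=u_0. \tag{KS}$$
We write $u^\sigma$ for the solution when $\sigma\Delta u^\sigma$ is added to the right-hand side.

Given a regularisation $q$ of $p$, set $B[v]=b_\kappa[v]-\nabla q(V_\varepsilon*v)$. The nonlocal equation and the particle system of [1] are
$$\partial_tv=\sigma\Delta v-\operatorname{div}(vB[v]),\qquad v(0)=v_0, \tag{NL}$$
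$$dX^i=B[\mu](X^i)\,dt+\sqrt{2\sigma}\,d\zeta^i,\qquad \mu=\frac1N\sum_{i=1}^N\delta_{X^i}, \tag{P}$$
where the $\zeta^i$ are independent Brownian motions. In the notation of [1], $\varepsilon=\varepsilon_p$ and $\kappa=\varepsilon_k$. For fixed positive parameters the velocity is bounded and Lipschitz in both position and measure, so both problems are globally well posed.

### 1.2 Known results

- **Keller–Segel.** Chen, Gvozdik and Li [1, Theorem 2] give an $H^s$ estimate $\|v-u^\sigma\|\le C_\sigma(\varepsilon+\kappa)$ for smooth data, when $m$ is an integer or $m>d/2+3$. Neither $C_\sigma$ nor the admissible size of $\varepsilon$ is quantified in $\sigma$. Their Theorem 3 gives $u^\sigma\to u$ in $L^{2m}$ along a subsequence, without a rate, for $m=2$ or $m\ge3$. Part II [2] proves propagation of chaos at fixed $\sigma$, with cut-offs logarithmic in $N$.
- **Particles without attraction.** Oelschläger [3] treated $m=2$. Figalli and Philipowski [4] treated $m>1$ with logarithmic scaling. Kim and Park [5] recently reached the full moderate regime $N\varepsilon^d\to\infty$ for $m\ge2$, for a gradient-flow particle system with an external potential. They obtain a rate for fixed $\sigma>0$ and regular positive data. Their theorem for the degenerate limit gives convergence without a rate, along suitably chosen viscosities and data.
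- **Nonlocal-to-local limits.** For gradient-flow regularisations with general $m$, convergence is proved in [6]. Rates for $m=2$ are given in [7, 8, 9]. For a velocity $-\nabla q(V_\varepsilon*v)$ with nonlinear $q$, the usual Wasserstein gradient-flow structure is lost. Agazzi, Bruno, Pasqualotto and Rigollet [10] obtain a sharp rate for such a model with $q=\log$, the Bessel kernel and smooth positive data.

### 1.3 New results

Fix $T>0$ and $M_0\ge1$, and let
$$\mathcal D=\{f\ge0:\ \|f\|_1\le M_0,\ \|f\|_\infty\le M_0\}.$$
Lemma 5 provides an a priori bound $M=M(d,m,M_0)\ge2$ for the local equations.

Let $\lambda\in[0,\frac12]$ and $\Lambda\ge1$, and fix a constant $C_0$. We use two hypotheses on $q\in C^3([0,\infty))$.

**(Q)** We have $q'=p'$ on $[2\lambda,M]$ and $sq'(s)\le C_0\lambda^{m-1}$ on $[0,2\lambda]$. Moreover, $0\le q'\le\Lambda$ and $s|q''(s)|\le\Lambda$ everywhere.

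**(Q+)** In addition to (Q), $q'\ge1/\Lambda$ and $|q''|,|q'''|\le\Lambda$.

For examples, take $0<\lambda\le1/M$. Let $T_\lambda$ be smooth and nondecreasing, equal to $\lambda$ on $[0,\lambda]$, to the identity on $[2\lambda,1/\lambda]$, and to $2/\lambda$ on $[2/\lambda,\infty)$, with $|T_\lambda^{(k)}(s)|\le Cs^{1-k}$ for $k=1,2,3$. With $\Lambda=C\lambda^{-|m-2|-2}$:

- the cut-off $p_\lambda=p\circ T_\lambda$ of [1] satisfies (Q);
- the affine continuation $\tilde p_\lambda$, defined by $\tilde p_\lambda'=p'\circ T_\lambda$, satisfies (Q+).

For $m=2$, the pressure $p$ itself satisfies (Q+), with $\lambda=0$ and $\Lambda=2$.

Let $\|h\|_{-1}=\|\nabla\Phi*h\|_2$ be the $\dot H^{-1}$ norm. For $\varepsilon,\kappa\in(0,1/e]$ and $\sigma\in(0,1]$, put
$$\ell=\log\frac1\varepsilon,\qquad \nu=\max\{\sigma,\lambda^{m-1}\},\qquad a=\min\Big\{1,\frac m{2(m-1)}\Big\},\qquad\gamma=\frac1{12(d+1)},$$
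$$\Theta_1=\frac\varepsilon\sigma,\qquad\Theta_2=\frac{\varepsilon^2\ell^2}\sigma,\qquad\Theta_3=\varepsilon\ell^2\log\frac1{\varepsilon\sigma}.$$
Unless stated otherwise, the constants $c,C,K$ depend only on $d,m,T,M_0,C_0,W$.

**Theorem 1 (joint limit).** Let $u_0,v_0\in\mathcal D$. Assume either (Q) and $\Theta=\Theta_1$, or (Q+) and $\Theta\in\{\Theta_2,\Theta_3\}$. There are $C,K$ such that, if $(\Lambda/\kappa)^K\Theta^\gamma\le1/C$, then
$$\sup_{t\le T}\|W_\varepsilon*v-u\|_{-1}\le C\Big(\|v_0-u_0\|_{-1}+\nu^a+\chi\kappa+(\Lambda/\kappa)^K\Theta^\gamma\Big). \tag{1.1}$$
If $\nu\le\kappa^{d+2}$, then $K$ can be taken to depend only on $d$.

**Theorem 2 (particles).** In Theorem 1, take $\Theta=\Theta_1$ under (Q), or $\Theta=\Theta_2$ under (Q+). Let $v_0$ be a probability density, and let the $X^i(0)$ be i.i.d. with law $v_0$ and independent of the noise. If $d=2$, assume that $v_0$ has compact support, and allow $C$ to depend on its diameter.

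If $\sigma\le N\varepsilon^{d+2}$, then (1.1) holds with $\mu$ in place of $v$, with probability at least $1-4\exp(-cN\varepsilon^d)$.

**Theorem 3 (sharp vanishing viscosity rate).** Let $u$ and $u^\sigma$ have data $u_0,u_0^\sigma\in\mathcal D$. Then
$$\sup_{t\le T}\|u^\sigma-u\|_{-1}^2+\int_0^T\|u^\sigma-u\|_{m+1}^{m+1}\,dt\le C\big(\|u_0^\sigma-u_0\|_{-1}^2+\sigma^{2a}\big).$$
For $u_0^\sigma=u_0$, the $\dot H^{-1}$ rate $\sigma^a$ is optimal in the following sense.

1. If $m\le2$, then $\liminf_{\sigma\to0}\sigma^{-1}\sup_t\|u^\sigma-u\|_{-1}>0$ for every $u_0\ne0$.
2. If $m>2$, then for every small $\sigma$ there is $u_0\in\mathcal D\cap C_c^\infty$ with $\sup_t\|u^\sigma-u\|_{-1}\ge c\sigma^a$.

Since the solutions are bounded, Theorem 3 also gives a rate in the space $L^{2m}$ used in [1].

**Corollary 4.** Let $v_0=u_0$ and $\lambda^{m-1}=\kappa^{d+2}$.

(a) Fix $\vartheta\in(0,1)$. Suppose either that $q=p_\lambda$ and $\sigma\ge\varepsilon^\vartheta$, or that $q=\tilde p_\lambda$ and $\sigma\ge\exp(-\varepsilon^{-\vartheta})$. If $\kappa=\varepsilon^s$ with $s>0$ sufficiently small, then for small $\varepsilon$,
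$$\sup_{t\le T}\|W_\varepsilon*v-u\|_{-1}\le C(\sigma^a+\varepsilon^s).$$

(b) Take initial data as in Theorem 2. Put $k=1$ if $q=p_\lambda$, and $k=2$ if $q=\tilde p_\lambda$. Let
$$\varepsilon=N^{-\beta},\qquad\sigma=N^{-\beta'},\qquad\max\{0,(d+2)\beta-1\}<\beta'<k\beta .$$
Such a $\beta'$ exists for every $0<\beta<1/(d+2-k)$. There is $s=s(d,m,\beta,\beta')>0$ such that, for $\kappa=N^{-s}$ and large $N$,
$$\mathbb P\Big(\sup_{t\le T}\|W_\varepsilon*\mu-u\|_{-1}>CN^{-s}\Big)\le4\exp(-cN^{1-\beta d}).$$

*Proof.* In each case $\Theta$ is bounded by a fixed positive power of $\varepsilon$, while $\Lambda/\kappa$ is bounded by a fixed power of $1/\kappa$. For small $s$, the last term of (1.1) is therefore $O(\kappa)$. Also $\nu^a\le\sigma^a+\kappa$. In (b), we require in addition that $(d+2)s\le\beta'$, so that $\nu\le\kappa^{d+2}$ and $K=K(d)$. ∎

To my knowledge, these are the first algebraic rates from (NL) or (P) to the degenerate system (KS). For $m=2$ and $\chi=0$, system (P) with $q=p$ is the system of [5] without potential. Theorem 2 then supplies a rate for its degenerate limit, for every $\beta<1/d$.

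The results have two limitations. The exponent $\gamma$ is not claimed to be optimal. Also, $\kappa$ and $1/\Lambda$ must not decay faster than a small power of $\Theta$. Thus (1.1) does not contain the fixed-viscosity $H^s$ estimate of [1]; its gain is control as $\sigma\to0$.

The main new tools are an entropy weighted by $1/q'(V_\varepsilon*v)$ (Proposition 12) and a quantitative identification of the nonlocal flux (Proposition 10). The energy $\|W_\varepsilon*v\|_2^2$ goes back to [3], and commutators like (3.1) appear in [11]. The $\dot H^{-1}$ method is classical; see [12] for aggregation–diffusion equations.

## 2. The local equations

We first record some facts about $\|\cdot\|_{-1}$. Write $E=\nabla\Phi*h$, so that $h=-\operatorname{div}E$. If $h(0)\in\dot H^{-1}$ and $\partial_th=\operatorname{div}\mathcal F$ with $\mathcal F\in L^2_{t,x}$, then $\frac12\frac d{dt}\|h\|_{-1}^2=-\int\mathcal F\cdot E$.

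For $h\in L^2\cap\dot H^{-1}$, the identity $hE=-\operatorname{div}(E\otimes E-\frac12|E|^2I)$ gives
$$\Big|\int h\,b\cdot E\Big|\le C\|\nabla b\|_\infty\|h\|_{-1}^2. \tag{2.1}$$
If $k$ is a probability density supported in $\{|x|\le\rho\}$, Plancherel's theorem gives
$$\|k*f-f\|_{-1}\le\rho\|f\|_2. \tag{2.2}$$
Young's inequality gives
$$\|b_\kappa[f]\|_2\le\|W_\kappa*f\|_{-1},\qquad\|\nabla b_\kappa[f]\|_\infty\le C\kappa^{-1-d/2}\|W_\kappa*f\|_{-1}. \tag{2.3}$$

Now consider
$$\partial_tU=\sigma\Delta U+\Delta\phi(U)-\operatorname{div}(Ub_\kappa[U]) \tag{2.4}$$
in two cases:

- $\sigma,\kappa>0$ and $\phi(s)=\int_0^s\rho\,q'(\rho)\,d\rho$, where $q$ satisfies (Q);
- $\sigma,\kappa\ge0$ and $\phi(s)=s^m$, in which case we set $\lambda=0$.

A *weak solution* is a nonnegative distributional solution of the Cauchy problem with $U\in L^\infty_t(L^1\cap L^\infty)$ and $\sigma U+\phi(U)\in L^2_tH^1$.

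**Lemma 5.** There is $M=M(d,m,M_0)$ such that, for every datum in $\mathcal D$, equation (2.4) has a weak solution with
$$0\le U\le M,\qquad\|U(t)\|_1\le M_0,\qquad\int_0^T\big(\|\nabla\phi(U)\|_2^2+\sigma\|\nabla U\|_2^2\big)dt\le C. \tag{2.5}$$

*Proof.* First let $\sigma,\kappa>0$. Modify $\phi$ above $M$ so that $\phi'(s)=ms^{m-1}$ for all $s\ge1$. This is harmless once we prove $U\le M$. The equation is nondegenerate and its drift is smooth and bounded in space. Standard parabolic theory gives a bounded, nonnegative, mass-preserving solution.

Let $S=\|U\|_{L^\infty_{t,x}}$ and suppose $S>2M_0$. For $k\ge S/2$, put
$$y(t)=\|(U-k)_+\|_2,\qquad A_k=\operatorname*{ess\,sup}_t|\{U(t)>k\}|.$$
Test the equation with $(U-k)_+$. Using $0\le-\operatorname{div}b_\kappa[U]\le\chi S$ and the Faber–Krahn inequality, we get
$$\tfrac12(y^2)'+cS^{m-1}A_k^{-2/d}y^2\le\chi S\int\Big(\tfrac12(U-k)_+^2+k(U-k)_+\Big)\le\chi S^2A_k^{1/2}y .$$
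Since $y(0)=0$, it follows that
$$(k'-k)A_{k'}^{1/2}\le C\chi S^{3-m}A_k^{1/2+2/d}\qquad(k'>k\ge S/2),$$
with $C=C(d,m)$. Stampacchia's iteration gives $A_k=0$ for $k\ge S/2+C\chi S^{3-m}A_{S/2}^{2/d}$. As $A_{S/2}\le2M_0/S$, we obtain
$$S^{m-2+2/d}\le C\chi M_0^{2/d}.$$
This bounds $S$ when $m>2-2/d$, and it is impossible when $\chi=0$. We have thus found $M$. The drift is now uniformly bounded, and testing with $\phi(U)$ and with $U$ gives the rest of (2.5).

For $\phi(s)=s^m$, estimate (2.5) bounds $U^m$ in $L^2_tH^1$ and $\partial_tU$ in $L^2_tH^{-1}$. By the nonlinear Aubin–Lions lemma [13], such families are relatively compact in $L^2_tL^2_{\rm loc}$. The drift passes to the limit because the masses are bounded and $\nabla\Phi$ is locally integrable and vanishes at infinity. This gives the cases $\sigma=0$ and $\kappa=0$. ∎

The same compactness argument applies when $\chi$ varies and when the data converge in $L^1_{\rm loc}$.

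**Lemma 6.** If $\kappa>0$, then $\|\nabla b_\kappa[U]\|_\infty\le C\log(1/\kappa)$. If $\sigma=0$, $\phi(s)=s^m$ and $\kappa\ge0$, then $U$ is continuous for $t>0$ and
$$\int_0^T\|\nabla b_\kappa[U]\|_\infty\,dt\le C .$$

*Proof.* Splitting the singular integral at radii $\rho\le1$ and $1$ gives the standard bound
$$\|\nabla^2\Phi*f\|_\infty\le C_\alpha\big(\|f\|_1+\|f\|_\infty\log(e/\rho)+\rho^\alpha[f]_{C^\alpha}\big).$$
For the first claim, take $f=V_\kappa*U$ and $\rho=\kappa$.

For the second, we use the following case of [14, Theorem 4.1]. A bounded nonnegative weak solution of $\partial_tU=\Delta U^m-\operatorname{div}(Ub)$ in a unit parabolic cylinder, with $b$ bounded, is Hölder continuous in the half cylinder. The estimate depends only on $d$, $m$ and the two bounds.

Parabolic rescaling by $\sqrt t$ gives $[U(t)]_{C^\alpha}\le Ct^{-\alpha/2}$, and mollification does not increase this seminorm. Take $\rho=\min\{1,\sqrt t\}$ and integrate in time. ∎

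**Proposition 7.** Let $U$ be as in Lemma 5. Let $\bar u$ be the solution from that lemma with parameters $(0,s^m,\kappa')$ in place of $(\sigma,\phi,\kappa)$, where $\kappa'\in\{0,\kappa\}$. Put $h=U-\bar u$ and $g=\max\{U,\bar u\}$. Then
$$\sup_{t\le T}\|h\|_{-1}^2+\int_0^T\!\!\int g^{m-1}h^2\le C\big(\|h(0)\|_{-1}^2+\nu^{2a}+\chi^2(\kappa-\kappa')^2\big). \tag{2.6}$$

*Proof.* With $\bar b=b_{\kappa'}[\bar u]$, we have
$$\frac12\frac d{dt}\|h\|_{-1}^2+\int(U^m-\bar u^m)h=-\int(\sigma U+\phi(U)-U^m)h+\int E\cdot\big(h\bar b+U(b_\kappa[U]-\bar b)\big).$$
On the left, $(U^m-\bar u^m)h\ge g^{m-1}h^2$. On the right, (Q) gives $|\sigma U+\phi(U)-U^m|\le C\nu U$. Using either Young's inequality or $|h|\le g$, we find
$$C\nu U|h|\le\tfrac12g^{m-1}h^2+CU\min\{\nu^2g^{2-m},\nu g\}\le\tfrac12g^{m-1}h^2+C\nu^{2a}U .$$
For $m\le2$, the last step uses $g\le M$. For $m>2$, the minimum is largest at $g=\nu^{1/(m-1)}$.

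By (2.2) and (2.3), $\|b_\kappa[U]-\bar b\|_2\le\|h\|_{-1}+C\chi(\kappa-\kappa')$. We conclude by (2.1), Lemma 6 and Gronwall's lemma. ∎

The same computation proves uniqueness of weak solutions of (KS). It also proves uniqueness of $u^\sigma$, since in that case the dissipation $\sigma\|h\|_2^2$ absorbs the term $\int h\bar b\cdot E$ up to $C\sigma^{-1}\|h\|_{-1}^2$.

**Lemma 8.** For $\kappa>0$, let $G=\exp\int_0^T\|\nabla b_\kappa[U]\|_\infty dt$. Then $G\le\kappa^{-C}$. If $\nu\le\kappa^{d+2}$, then $G\le C$.

*Proof.* The first claim follows from Lemma 6. For the second, apply Proposition 7 with equal data and $\kappa'=\kappa$. Since $a\ge\frac12$, it gives $\|U-\bar u\|_{-1}\le C\kappa^{1+d/2}$. Hence $\|\nabla b_\kappa[U-\bar u]\|_\infty\le C$ by (2.3). Now apply Lemma 6 to $\bar u$. ∎

### Proof of Theorem 3

The upper bound is (2.6) with $\kappa=\lambda=0$, because $g\ge|h|$.

*Optimality for $m\le2$.* Suppose that $h=u^\sigma-u$ satisfies $\sup_t\|h\|_{-1}=o(\sigma)$ along a sequence. Let $\Omega$ be the open set $\{u>0\}\subset(0,T)\times\mathbb R^d$. By (2.6), $h/\sigma$ is bounded in $L^2_{\rm loc}(\Omega)$, so it converges weakly to $0$ there.

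Write $(u^\sigma)^m-u^m=Q_\sigma h$, where $Q_\sigma=m\int_0^1(u+sh)^{m-1}ds\to mu^{m-1}$ in $L^2_{\rm loc}$. Then
$$\partial_t\frac h\sigma=\Delta u^\sigma+\Delta\Big(Q_\sigma\frac h\sigma\Big)-\operatorname{div}\Big(\frac h\sigma b_0[u]+u^\sigma b_0\Big[\frac h\sigma\Big]\Big).$$
Passing to the limit gives $\Delta u=0$ in $\Omega$. Thus each $u(t)$ is harmonic where it is positive. It also vanishes at infinity, being Hölder continuous and integrable. The maximum principle gives $u=0$, hence $u_0=0$.

*Optimality for $m>2$.* Fix $0\ne f\in C_c^\infty$ with $0\le f\le1$ and $\|f\|_1\le1$. Put $H=\sigma^{1/(m-1)}$ and $f^\sigma=Hf(\cdot/\sqrt\sigma)$. Let $h^\sigma$ be the difference of the viscous and inviscid solutions with datum $f^\sigma$.

The substitution $u(t,x)=H\hat u(t,x/\sqrt\sigma)$ turns these into solutions with datum $f$, sensitivity $H\chi$, and viscosities $1$ and $0$. Their distance in $L^2_t\dot H^{-1}$ stays bounded below as $\sigma\to0$. Otherwise, compactness would give a function $\hat u$ with datum $f$ solving both $\partial_t\hat u=\Delta\hat u^m$ and $\partial_t\hat u=\Delta\hat u^m+\Delta\hat u$. It would be harmonic and integrable in $x$, hence zero, contradicting $f\neq0$. Scaling back,
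$$\int_0^T\|h^\sigma\|_{-1}^2dt\ge cH^2\sigma^{1+d/2}.$$

Let $n=\lfloor H^{-1}\sigma^{-d/2}\rfloor$ and $u_0=\sum_{j=1}^nf^\sigma(\cdot-jRe_1)$. For large $R$, this datum lies in $\mathcal D$. Keep $\sigma$ fixed and let $R\to\infty$. By compactness and uniqueness, $u^\sigma-u$, recentred at $jRe_1$, converges locally to $h^\sigma$.

The fields $\nabla\Phi*(u^\sigma-u)$ are bounded in $L^2_{t,x}$ by (2.6). After recentring, they therefore converge weakly to $\nabla\Phi*h^\sigma$. Lower semicontinuity on $n$ disjoint balls of arbitrarily large radius gives
$$\liminf_{R\to\infty}\int_0^T\|u^\sigma-u\|_{-1}^2dt\ge n\int_0^T\|h^\sigma\|_{-1}^2dt\ge cH\sigma=c\sigma^{2a}.\qquad∎$$

## 3. Identification of the nonlocal flux

From now on $\phi(s)=\int_0^s\rho\,q'(\rho)\,d\rho$, the function $U$ solves (2.4) with datum $v_0$, and $G$ is as in Lemma 8. We write
$$Y\lesssim Y'\quad\text{if}\quad Y\le CG^C(\Lambda/\kappa)^{K_0}Y'\ \text{ for some }K_0=K_0(d).$$
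Let $\tau_yf=f(\cdot+y)$, and let $\|\cdot\|_*$ be the norm dual to $\|\xi\|_\infty+\|\nabla\xi\|_\infty$.

In this section, $v$ is any nonnegative measure of mass at most $M_0$. Define
$$z=W_\varepsilon*v,\qquad w=W_\varepsilon*z,\qquad j=(\nabla w)v,\qquad J=q'(w)j,$$
$$D=\int q'(w)|\nabla w|^2dv,\qquad\theta=\varepsilon\|z\|_2\|\nabla z\|_2 .$$
The total variation of $J$ satisfies $\|J\|_1\le(\Lambda M_0D)^{1/2}$.

Let $\xi$ be a bounded Lipschitz field. Then
$$\int\xi\cdot dj=\iint W_\varepsilon(x-y)\,\xi(y)\cdot\nabla z(x)\,v(dy)\,dx .$$
Replacing $\xi(y)$ by $\xi(x)$ yields
$$\Big|\int\xi\cdot dj+\frac12\int z^2\operatorname{div}\xi\Big|\le\theta\|\nabla\xi\|_\infty. \tag{3.1}$$

We also need two covering estimates:
$$\big\||\nabla W_\varepsilon|*v\big\|_2\le\frac C\varepsilon\|z\|_2,\qquad\Big\||\nabla V_\varepsilon|*\frac vw\Big\|_\infty\le\frac C\varepsilon. \tag{3.2}$$
The first holds because $|\nabla W|$ is bounded by a constant times a finite sum of translates of $W$. It implies $\theta\le C\|z\|_2^2$.

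For the second, note that $V(0)>0$. Hence $w\ge c\varepsilon^{-d}v(\mathcal B)$ on each ball $\mathcal B$ of radius $c\varepsilon$, and so $\int_{\mathcal B}dv/w\le C\varepsilon^d$. A ball of radius $2\varepsilon$ is covered by $C$ such balls, and $|\nabla V_\varepsilon|\le C\varepsilon^{-d-1}$.

**Lemma 9.** Suppose that $f\in W^{1,1}$, that $\varepsilon\|\nabla f\|_1\le\alpha_1$, and that
$$\Big|\int f\operatorname{div}\xi\Big|\le\alpha_0\|\xi\|_\infty+\alpha_1\|\nabla\xi\|_\infty$$
for all bounded Lipschitz $\xi$. Then $\|\tau_yf-f\|_1\le C(|y|\alpha_0+\ell\alpha_1)$ for $|y|\le3$.

*Proof.* The claim is clear for $|y|\le\varepsilon$, so let $|y|>\varepsilon$. Put $P_s=e^{s\Delta}$. By duality,
$$\|\nabla P_sf\|_1\le C(\alpha_0+\alpha_1s^{-1/2}),\qquad\|\Delta P_sf\|_1\le C(\alpha_0s^{-1/2}+\alpha_1s^{-1}).$$
Also $\|f-P_{\varepsilon^2}f\|_1\le C\alpha_1$. Integrating the second bound over $\varepsilon^2\le s\le|y|^2$ gives $\|f-P_{|y|^2}f\|_1\le C(|y|\alpha_0+\ell\alpha_1)$. The first bound controls the translation of $P_{|y|^2}f$. ∎

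**Proposition 10.** Let $v(t)$, $0\le t\le t_*\le T$, be measures as above, with
$$\sup_t\|z\|_2^2+\int_0^{t_*}D\,dt\lesssim1 .$$
Let $\varepsilon^2\le\Theta\le1$, and assume one of the following:

(i) (Q) holds and $\varepsilon\int_0^{t_*}\|\nabla z\|_2^2\,dt\lesssim\Theta$;

(ii) (Q+) holds and $\varepsilon^2\ell^2\int_0^{t_*}\|\nabla z\|_2^2\,dt\lesssim\Theta$.

Then
$$\int_0^{t_*}\|J-\nabla\phi(z)\|_*\,dt\lesssim\Theta^{1/6}, \tag{3.3}$$
$$\int_0^{t_*}\|\tau_y\phi(z)-\phi(z)\|_1\,dt\lesssim|y|+\Theta^{1/2}\qquad(|y|\le3). \tag{3.4}$$

*Proof.* Since $\varepsilon\ell^2\le1$, in both cases $\ell\int_0^{t_*}\theta\,dt\lesssim\Theta^{1/2}$.

*Case (i).* Since $|\phi''|\le2\Lambda$, for $s,s'\ge0$ we have
$$s|q'(s')-q'(s)|\le|s-s'|q'(s')+|\phi'(s')-\phi'(s)|\le3\Lambda|s-s'|.$$
Moreover,
$$\sup_{|y-x|\le\varepsilon}|w(y)-z(x)|\le C\varepsilon^{-d}\int_{|x'|\le2\varepsilon}|z(x+x')-z(x)|\,dx',$$
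and the right-hand side has $L^2_x$ norm at most $C\varepsilon\|\nabla z\|_2$.

In the formula
$$\int\xi\cdot dJ=\iint W_\varepsilon(x-y)\,q'(w(y))\,\xi(y)\cdot\nabla z(x)\,v(dy)\,dx,$$
first replace $\xi(y)$ by $\xi(x)$, and then $q'(w(y))$ by $q'(z(x))$. Since $\int W_\varepsilon(x-y)v(dy)=z(x)$, the preceding bounds give
$$\Big|\int\xi\cdot dJ-\int\xi\cdot\nabla\phi(z)\Big|\le\Lambda\theta\|\nabla\xi\|_\infty+C\Lambda\varepsilon\|\nabla z\|_2^2\|\xi\|_\infty .$$
This proves (3.3). To obtain (3.4), apply Lemma 9 to $\phi(z)$ with $\alpha_0=\|J\|_1+C\Lambda\varepsilon\|\nabla z\|_2^2$ and $\alpha_1=\Lambda\theta$.

*Case (ii).* Now $\int|\nabla w|^2dv\le\Lambda D$, so $\|j\|_1\lesssim D^{1/2}$. By (3.1) and Lemma 9,
$$\omega(\rho):=\sup_{|y|\le\rho}\|\tau_yz^2-z^2\|_1\lesssim\rho D^{1/2}+\ell\theta\qquad(\rho\le3). \tag{3.5}$$
This proves (3.4), because $|\phi(s)-\phi(s')|\le\Lambda|s^2-s'^2|$.

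Set $\delta=\Theta^{1/3}\in[\varepsilon,1]$ and $Z=(W_\delta*z^2)^{1/2}$. Then
$$W_\delta*J-\nabla\phi(Z)=\big[W_\delta*J-q'(Z)\,W_\delta*j\big]+q'(Z)\,W_\delta*\big(j-\tfrac12\nabla z^2\big).$$
By (3.1), the last term has $L^1$ norm at most $C\Lambda\theta/\delta$. By Cauchy–Schwarz, the bracket has $L^1$ norm at most $(\Lambda D\,\mathcal I)^{1/2}$, where
$$\mathcal I=\iint W_\delta(x-y)\,|q'(w(y))-q'(Z(x))|^2\,v(dy)\,dx .$$

Hypothesis (Q+) gives $|q''(s)|\le\Lambda s^{-1/2}$, hence $|q'(s)-q'(s')|\le2\Lambda|\sqrt s-\sqrt{s'}|$. The function $s\mapsto(\sqrt s-\sqrt{s'})^2$ is convex. Apply Jensen's inequality to $w=W_\varepsilon*z$, bound $W_\delta$ by $C\delta^{-d}$, and integrate in $y$. This gives
$$\mathcal I\le C\Lambda^2\delta^{-d}\iint_{|x-x'|\le2\delta}z(x')\Big(\sqrt{z(x')}-\sqrt{Z(x)}\Big)^2dx'\,dx\le C\Lambda^2\omega(3\delta).$$
The last step uses $s(\sqrt s-\sqrt{s'})^2\le(s-s')^2\le|s^2-s'^2|$.

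Finally, $\|J-W_\delta*J\|_*\le\delta\|J\|_1$ and $\|\nabla\phi(Z)-\nabla\phi(z)\|_*\le C\Lambda\omega(\delta)$. Add these estimates, integrate in time, and use (3.5):
$$\int_0^{t_*}\|J-\nabla\phi(z)\|_*\,dt\lesssim\frac{\Theta^{1/2}}\delta+(\delta+\Theta^{1/2})^{1/2}+\delta+\Theta^{1/2}\lesssim\Theta^{1/6}.\qquad∎$$

## 4. Energy and weighted entropy

Let $v$ solve (NL) under the hypotheses of Theorem 1. Write $b=b_\kappa[v]$, $b_U=b_\kappa[U]$ and $B=B[v]$. Conservation of mass gives
$$\|b\|_\infty+\|\nabla b\|_\infty\le C\kappa^{-d}\lesssim1 .$$
This bound is too large to use in Gronwall's lemma, so we set up a continuity argument. Define
$$r=\Theta^{4\gamma}=\Theta^{1/(3(d+1))},\qquad h=W_r*(z-U),\qquad\mathcal E(t)=\|h(t)\|_{-1}.$$
Each $\Theta_i$ is at least $\varepsilon^2$. Taking $K\ge d+1$, the smallness assumption gives
$$\varepsilon\le\Theta^{1/2}\le r\le\kappa^{d+1}.$$
The function $\mathcal E$ is continuous, and $\mathcal E(0)\le C\varepsilon$ by (2.2). Let
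$$t_*=T\wedge\inf\{t:\ \mathcal E(t)\ge\kappa^{1+d/2}\}.$$

Since $v-U=h+(v-W_r*W_\varepsilon*v)-(U-W_r*U)$, estimate (2.2) yields
$$\|W_\kappa*(v-U)\|_{-1}\le\mathcal E+Cr\kappa^{-d/2}. \tag{4.1}$$
By (2.3), it follows that $\|\nabla(b-b_U)\|_\infty\le C$ for $t<t_*$. Therefore
$$\int_0^{t_*}\|\nabla b\|_\infty\,dt\le\log G+C. \tag{4.2}$$

**Lemma 11 (energy).** We have
$$\sup_{t\le t_*}\|z\|_2^2+\int_0^{t_*}\big(\sigma\|\nabla z\|_2^2+D\big)dt\lesssim1 .$$

*Proof.* Test (NL) with $w$, and use (3.1) together with $\theta\le C\|z\|_2^2$:
$$\frac12\frac d{dt}\|z\|_2^2+\sigma\|\nabla z\|_2^2+D=\int b\cdot dj\le C\|\nabla b\|_\infty\|z\|_2^2. \tag{4.3}$$
Now apply (4.2) and Gronwall's lemma. ∎

Lemma 11 verifies the hypotheses of Proposition 10 for $\Theta_1$ and $\Theta_2$. The next estimate verifies them for $\Theta_3$.

**Proposition 12 (weighted entropy).** Under (Q+),
$$\int_0^{t_*}\|\nabla z\|_2^2\,dt\lesssim\frac1\varepsilon\log\frac1{\varepsilon\sigma}.$$

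The usual entropy produces the term $\int vq'(w)\Delta w$, which has no evident sign. Weighting the entropy by $1/q'(w)$ replaces it by $\int v\Delta w=-\|\nabla z\|_2^2$. The cost is a material derivative of $w$, which the energy dissipation controls with the loss of only one power of $\varepsilon$.

*Proof.* We start with a crude bound on $S=\|v\|_{L^\infty_{t,x}}$, which is finite because $\operatorname{div}B$ is bounded. Duhamel's formula and $\|\nabla e^{s\Delta}f\|_\infty\le Cs^{-3/4}\|f\|_{2d}$ give
$$S\le M_0+C\sigma^{-3/4}\|B\|_\infty S^{1-1/(2d)}.$$
Since $\|B\|_\infty\lesssim\varepsilon^{-d-1}$, we conclude that
$$L:=\log(e+S/\varepsilon^2)\lesssim\log\frac1{\varepsilon\sigma}.$$

Define
$$\eta(s)=s\log(1+s/\varepsilon^2),\qquad\pi(s)=s\eta'(s)-\eta(s)=\frac{s^2}{s+\varepsilon^2}.$$
The function $\eta$ is convex, $0\le\eta(v)\le Lv$, and $0\le v-\pi(v)\le\varepsilon^2$. Put $A=1/q'$. By (Q+),
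$$0<A\le\Lambda,\qquad|A'(s)|\lesssim\min\{1,1/s\},\qquad|A''|\lesssim1 .$$

We have $v\in L^2_tH^1$ and $\partial_tv\in L^2_tH^{-1}$, and $A(w)$ is bounded and Lipschitz in $(t,x)$. We may therefore test (NL) with $A(w)\eta'(v)$. Discarding the nonpositive term $-\sigma\int A(w)\eta''(v)|\nabla v|^2$, we obtain
$$\frac d{dt}\int A(w)\eta(v)\le-\int A(w)\pi(v)\operatorname{div}B+\int\eta(v)\,(\partial_t+B\cdot\nabla+\sigma\Delta)A(w). \tag{4.4}$$
We will use repeatedly that $\int v(|B|^2+|\nabla w|^2)\lesssim1+D$.

For the first term in (4.4), note that
$$-A(w)\operatorname{div}B=\Delta w+A(w)\big(q''(w)|\nabla w|^2-\operatorname{div}b\big).$$
The last summand contributes an amount $\lesssim1+D$. The first contributes
$$\int\pi(v)\Delta w\le\int v\Delta w+\varepsilon^2\|\Delta w\|_1\le-\|\nabla z\|_2^2+C .$$

For the second term in (4.4), the equation for $w$ gives
$$(\partial_t+B\cdot\nabla+\sigma\Delta)A(w)=A'(w)\big(2\sigma\Delta w+B\cdot\nabla w-\operatorname{div}V_\varepsilon*(vB)\big)+\sigma A''(w)|\nabla w|^2 .$$
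The terms containing $B\cdot\nabla w$ and $|\nabla w|^2$ contribute $\lesssim L(1+D)$. For the other two, (3.2) gives
$$\sigma\int v|\Delta w|\le\sigma\int(|\nabla W_\varepsilon|*v)\,|\nabla z|\le\frac{C\sigma}\varepsilon\|z\|_2\|\nabla z\|_2$$
and
$$\int v\,|A'(w)|\,|\operatorname{div}V_\varepsilon*(vB)|\lesssim\int v|B|\,\Big(|\nabla V_\varepsilon|*\frac vw\Big)\lesssim\frac{1+D}\varepsilon .$$

Altogether,
$$\frac d{dt}\int A(w)\eta(v)+\|\nabla z\|_2^2\lesssim\frac L\varepsilon\big(1+D+\|z\|_2^2+\sigma\|\nabla z\|_2^2\big).$$
The weighted entropy is nonnegative and initially at most $\Lambda LM_0$. Integrate in time and use Lemma 11. ∎

## 5. Proof of Theorem 1

By Section 4, estimates (3.3) and (3.4) hold on $[0,t_*]$ in all three cases. Put
$$E=\nabla\Phi*h,\qquad\xi=W_r*E,\qquad g=z-U,\qquad F=\phi(z)-\phi(U).$$
Subtracting the equations for $z$ and $U$ gives
$$\frac12\frac d{dt}\mathcal E^2+\sigma\|h\|_2^2=I_1+I_2+I_3, \tag{5.1}$$
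where
$$I_1=-\int\xi\cdot\big(W_\varepsilon*J-\nabla\phi(z)\big),\qquad I_2=-\int F\,(V_r*g),$$
$$I_3=\int E\cdot W_r*\big(W_\varepsilon*(vb)-Ub_U\big).$$
By Lemma 11, $\|g\|_2\lesssim1$ on $[0,t_*]$.

**The term $I_1$.** We have
$$\|\xi\|_\infty\le C(\|h\|_1+\|h\|_\infty)\lesssim r^{-d/2},\qquad\|\nabla\xi\|_\infty\le\|W_r\|_2\|h\|_2\lesssim r^{-d/2}.$$
Also $\|W_\varepsilon*J-J\|_*\le\varepsilon\|J\|_1$. Hence, by (3.3),
$$\int_0^{t_*}|I_1|\,dt\lesssim r^{-d/2}\Theta^{1/6}=r^{1/2}.$$

**The term $I_2$.** Since $\phi$ is nondecreasing, $Fg\ge0$. Also $g\ge-M$ and $F\ge-\phi(M)\ge-C$. Fix $|y|\le2r$ and put
$$\Delta_1=|\tau_y\phi(z)-\phi(z)|,\qquad\Delta_2=|\tau_y\phi(U)-\phi(U)|.$$
Consider a point where $F\,\tau_yg<0$. Since $\tau_yF\,\tau_yg\ge0$, at that point
$$|F|\le|F-\tau_yF|\le\Delta_1+\Delta_2 .$$
If $\tau_yg<0$, then $|\tau_yg|\le M$. Otherwise $F<0$, so $|F|\le C$, and hence $|F|\le C\Delta_1^{1/2}+\Delta_2$. Therefore, at every point,
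$$-F\,\tau_yg\le M\Delta_1+(C\Delta_1^{1/2}+\Delta_2)\,|\tau_yg|.$$
By (3.4), $\|\Delta_1\|_{L^1_{t,x}}\lesssim r$. By (2.5), $\|\Delta_2\|_{L^2_{t,x}}\le Cr$. Apply Cauchy–Schwarz and average over $y$ with weight $V_r$ to obtain
$$\int_0^{t_*}(I_2)_+\,dt\lesssim r^{1/2}.$$

**The term $I_3$.** Moving $b$ outside the convolutions gives
$$W_r*\big(W_\varepsilon*(vb)-Ub_U\big)=hb+W_r*\big(U(b-b_U)\big)+\mathcal R,$$
where $|\mathcal R|\le2r\|\nabla b\|_\infty W_r*(z+U)$. Thus $\|\mathcal R\|_2\lesssim r$. By (2.1), (2.3), (4.1) and $U\le M$,
$$\Big(I_3-C(1+\|\nabla b\|_\infty)\mathcal E^2\Big)_+\lesssim r^2 .$$
The constant $C$ here is independent of $\Lambda$ and $\kappa$.

**Conclusion.** Gronwall's lemma and (4.2) give $\sup_{t\le t_*}\mathcal E^2\lesssim r^{1/2}$. That is,
$$\sup_{t\le t_*}\mathcal E\le CG^C(\Lambda/\kappa)^{K_0}\Theta^\gamma .$$
By Lemma 8, the right-hand side is at most $C(\Lambda/\kappa)^{K_1}\Theta^\gamma$ for some constant $K_1$. If $\nu\le\kappa^{d+2}$, we may take $K_1=K_0(d)$.

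Choose $K\ge K_1+d+1$. The smallness assumption, with $C$ large enough, then gives $\mathcal E(t_*)<\kappa^{1+d/2}$. By continuity, $t_*=T$. Finally, by (2.2),
$$\sup_{t\le T}\|z-U\|_{-1}\le\sup_{t\le T}\big(\mathcal E+r\|g\|_2\big)\lesssim\Theta^\gamma .$$
Combine this with Lemma 8 and with Proposition 7 for $\bar u=u$, enlarging $K$ by a dimensional constant if necessary. This proves (1.1). ∎

## 6. Proof of Theorem 2

We use the definitions of Sections 3–5 with $v=\mu$. Proposition 10 holds for arbitrary measures, so it applies to each sample path. Proposition 12 is not needed. It remains to control the Itô terms and the initial data.

Put $n=N\varepsilon^d$. The condition $\Theta\le1$ implies $\sigma\ge\varepsilon^2$, so the assumption $\sigma\le N\varepsilon^{d+2}$ gives $n\ge1$. Also $r^{d+1}=\Theta^{1/3}\ge\varepsilon^d$, and therefore $Nr^d\ge n/r$.

**Itô terms.** The equation for $z$ acquires the noise
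$$-\frac{\sqrt{2\sigma}}N\sum_i\nabla W_\varepsilon(\cdot-X^i)\cdot d\zeta^i .$$
Apply Itô's formula in $L^2$ and in $\dot H^{-1}$. The right-hand sides of (4.3) and (5.1) acquire, respectively, the corrections
$$\frac\sigma N\|\nabla W_\varepsilon\|_2^2\le\frac{C\sigma}{N\varepsilon^{d+2}}\le C,\qquad\frac\sigma N\|W_r*W_\varepsilon\|_2^2\le\frac C{Nr^d}\le Cr,$$
and the martingale increments
$$d\mathcal M^1=\frac{\sqrt{2\sigma}}N\sum_i\nabla w(X^i)\cdot d\zeta^i,\qquad d\mathcal M^2=\frac{\sqrt{2\sigma}}N\sum_i(W_\varepsilon*\xi)(X^i)\cdot d\zeta^i .$$
Since $\|\nabla w\|_\infty\le\|W_\varepsilon\|_2\|\nabla z\|_2$ and $\|\xi\|_\infty\le\|W_r\|_2\,\mathcal E$, we have
$$d\langle\mathcal M^1\rangle\le\frac Cn\,\sigma\|\nabla z\|_2^2\,dt,\qquad d\langle\mathcal M^2\rangle\le\frac{Cr}n\,\mathcal E^2\,dt .$$

For $\alpha,x>0$, a continuous local martingale starting at $0$ satisfies
$$\mathbb P\Big(\sup_t\big(\mathcal M_t-\tfrac\alpha2\langle\mathcal M\rangle_t\big)\ge x\Big)\le e^{-\alpha x}.$$
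Use this with $(\alpha,x)=(cn,1)$ for $\mathcal M^1$, and with $(\alpha,x)=(cn/r,r)$ for $\mathcal M^2$. Outside an event of probability at most $2e^{-cn}$, for all $t\le T$,
$$\mathcal M^1_t\le1+\frac\sigma2\int_0^t\|\nabla z\|_2^2,\qquad\mathcal M^2_t\le r+\int_0^t\mathcal E^2. \tag{6.1}$$

**Initial data.** Let $Y_i$ be centred i.i.d. random variables with values in a subset of diameter $\rho$ of a Hilbert space. Then $\mathbb E\|N^{-1}\sum Y_i\|\le\rho N^{-1/2}$. Since $n\ge1$, McDiarmid's bounded differences inequality gives
$$\mathbb P\Big(\Big\|\frac1N\sum_iY_i\Big\|>2\rho\sqrt{n/N}\Big)\le e^{-2n}.$$
We apply this twice.

- In $L^2$, take $Y_i=W_\varepsilon*(\delta_{X^i(0)}-v_0)$, for which $\rho\le C\varepsilon^{-d/2}$.
- In $\dot H^{-1}$, take $W_r*Y_i$, for which $\rho\le Cr^{-d/2}$. For $d\ge3$, this bound follows from $\|W_r\|_{-1}=Cr^{1-d/2}$. For $d=2$, it follows from $\|\tau_yW_r-W_r\|_{-1}\le|y|\|W_r\|_2$ and the compact support of $v_0$.

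Thus, outside an event of probability at most $2e^{-2n}$,
$$\|z(0)\|_2\le C,\qquad\mathcal E(0)\le C\varepsilon+C(\varepsilon/r)^{d/2}\le Cr^{1/2}. \tag{6.2}$$

**Conclusion.** Work on the event where (6.1) and (6.2) hold. The integrated form of (4.3) holds with $\sigma/2$ in place of $\sigma$ and an additional constant on the right. Hence Lemma 11 holds, and so do (3.3) and (3.4).

The integrated form of (5.1) holds as an inequality, with the additional terms $Cr+\int_0^t\mathcal E^2$ on the right. These terms do not change the bound $\mathcal E^2\lesssim r^{1/2}$. The conclusion of Section 5 therefore applies pathwise and gives (1.1) for $\mu$. ∎
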